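\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\s}{\mathfrak s}
\newcommand{\res}{\operatorname{res}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Zaremba's conjecture for polynomials]
{Zaremba's conjecture for polynomials\\ of degree up to $c_0q^{5/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper deals with continued fractions over a finite field which have a prescribed denominator and only linear partial quotients. We prove that there is an absolute constant $c_0>0$ such that every $f\in\F_q[t]$ with
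$$1\le\deg f\le c_0\,q^{5/4}$$
is the denominator of a reduced fraction $g/f$ whose partial quotients all have degree one. Nothing is assumed about the characteristic or the factorization of $f$. For $\deg f\ge q/2$ we also obtain an asymptotic formula for the number of numerators (Theorem \ref{main}).

The polynomial form of Zaremba's conjecture predicts that such a numerator exists for every non-constant $f$ when $q\ne2$; see Niederreiter [{\bf N}], Blackburn [{\bf B}] and the account in [{\bf M}]. Put $n=\deg f$. Blackburn proved the conjecture for $n(n+1)/2\le q$. Friesen [{\bf F}] extended the range to $n\le q/2$, and to $n\le q$ for irreducible $f$; these are the best general bounds we know of in the literature. Over $\F_2$, irreducible denominators were treated by Mesirov and Sweet [{\bf MS}]. The length of the continued fraction for a fixed denominator was studied by Friesen and Hensley [{\bf FH}]. A proof of the original conjecture on integers has recently been announced by Shkredov and Zhang ([{\bf Sh}], [{\bf Z}]); we make no use of their work.

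The problem is to make $n$ Hankel determinants of $g/f$ non-zero at the same time. Each vanishes for a proportion of about $1/q$ of the numerators, so a union bound stops near $n=q$. In our range the proportion of good numerators can be as small as $\exp(-c_0q^{1/4})$. We reach it by showing that any $k$ of the determinants vanish independently, up to an exponentially small error, for $k$ as large as a multiple of $q^{1/4}$ (Theorem \ref{indep}). This statement has no upper restriction on $n$.

The proof is geometric. After some preliminaries in \S2, we show in \S3 that the squares of the convergents of a generic fraction satisfy no unexpected relation of small degree modulo $f$. The argument is in the spirit of the Grauert--M\"ulich theorem. It multiplies $g$ by linear factors, an operation whose effect on continued fractions is studied in [{\bf M}]. In \S4 we deduce a Lefschetz theorem for the complement of $k$ Hankel hypersurfaces, and in \S5 we bound the Betti numbers which that theorem does not determine. A sieve concludes the proof in \S6. The scheme of combining stable cohomology with exponential bounds for Betti numbers is the one used by Shende and Tsimerman [{\bf ST}] and by Sawin [{\bf Sa}] for intersections of two theta loci in a hyperelliptic Jacobian. The specialization principle used in \S5 is that of Wan and Zhang [{\bf WZ}].

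We do not prove the conjecture in full. For a fixed field it remains open in large degree, and the last remark of the paper explains where the exponent $5/4$ comes from.

\section{Hankel determinants and continued fractions}

For a Laurent series $z$ in $t^{-1}$ over a field, we write $[z]$ for its polynomial part, $\{z\}=z-[z]$, and $\res z$ for the coefficient of $t^{-1}$.

\begin{defn}
Given $\alpha=\sum_{i\ge0}s_it^{-i-1}$, let $H_{a,b}$ be the Hankel matrix $(s_{\mu+\nu})_{\mu,\nu\ge0}$ with $a$ columns and $b$ rows. We put $\tau_j(\alpha)=\det H_{j,j}$ and $\tau_0=1$. The index $j$ is normal if $\tau_j(\alpha)\ne0$.
\end{defn}

The kernel of $H_{a,b}$ consists of the polynomials $x$ with $\deg x<a$ and $\deg\{x\alpha\}<-b$. It is classical that the normal indices are the degrees of the denominators of the convergents of $\alpha$. Their differences are therefore the degrees of the partial quotients. The results of this section are essentially standard (see [{\bf E}] for the structure of Hankel matrices), and we prove them in the form we need.

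Let $m$ be normal. There are unique polynomials $Q,P,Q',P'$, with $Q$ monic of degree $m$ and $\deg Q'<m$, such that
$$E=Q\alpha-P=O(t^{-m-1}),\qquad E'=Q'\alpha-P'=t^{-m}+O(t^{-m-1}).$$
This holds over any ring in which $\tau_m$ is invertible. The polynomial $Q'P-QP'=QE'-Q'E$ is $1+O(t^{-1})$, so it equals $1$. We call $\beta=E/E'$ the {\it tail} of $\alpha$ at $m$. The coefficient of $t^{-e-1}$ in $\beta$ is $s_{2m+e}$ plus a function of the preceding $s_i$ which is regular where $\tau_m\ne0$.

\begin{lem}\label{tail}
With these notations:
\begin{enumerate}
\item $\tau_{m+l}(\alpha)=0$ if and only if $\tau_l(\beta)=0$. In particular, the next normal index is $m'=m-\deg\beta=-\deg E$ (infinite if $E=0$).
\item The derivative of $\beta$ in the direction $\dot\alpha$ is
$$\dot\beta=\{Q^2\dot\alpha\}-2\beta\{QQ'\dot\alpha\}+\beta^2\{Q'^2\dot\alpha\}.$$
\end{enumerate}
\end{lem}

\begin{proof}
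Any pair of polynomials can be written $(x,p)=a(Q,P)-b(Q',P')$, and then $x\alpha-p=E'(a\beta-b)$. This has degree $<-m-l$ exactly when $\deg(a\beta-b)<-l$. In that case $b=[a\beta]$ and $\deg x=m+\deg a$, which proves (1).

For (2), consider the first order deformation
$$\begin{aligned}
(\dot Q,\dot P)&=[QQ'\dot\alpha](Q,P)-[Q^2\dot\alpha](Q',P'),\\
(\dot Q',\dot P')&=[Q'^2\dot\alpha](Q,P)-[QQ'\dot\alpha](Q',P').
\end{aligned}$$
From $QE'-Q'E=1$ one obtains
$$\begin{aligned}
(\dot Q,\dot E)&=\{Q^2\dot\alpha\}(Q',E')-\{QQ'\dot\alpha\}(Q,E),\\
(\dot Q',\dot E')&=\{QQ'\dot\alpha\}(Q',E')-\{Q'^2\dot\alpha\}(Q,E).
\end{aligned}$$
Thus $\dot Q,\dot Q'$ have degree $<m$ and $\dot E,\dot E'$ have degree $<-m$. By uniqueness this is the deformation induced by $\dot\alpha$, and the formula follows.
\end{proof}

\begin{cor}\label{free}
If the $s_i$ are independent and uniform in $\F_q$, the events $\tau_j(\alpha)=0$, $j\ge1$, are independent and have probability $1/q$.
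\end{cor}

\begin{proof}
Fix $s_0,\dots,s_{2m-1}$ with $m$ normal. This determines the normal indices up to $m$, while the coefficients of $\beta$ remain independent and uniform. So the next normal index is $m+l$ with probability $q^{1-l}(1-1/q)$.
\end{proof}

\begin{lem}\label{kernels}
For $j\ge1$, the number $\dim\ker H_{j,j}-\dim\ker H_{j-1,j+1}$ is $1$ if $\tau_j=0$, and is $0$ otherwise.
\end{lem}

\begin{proof}
If $j$ is normal, both kernels vanish. Otherwise let $m<j<m'$ be the neighbouring normal indices, and let $(a,b)$ be $(j,j)$ or $(j-1,j+1)$. For $x\in\ker H_{a,b}$, the polynomial $xE-Q\{x\alpha\}=Q[x\alpha]-xP$ has negative degree. Hence $x=uQ$ and $\{x\alpha\}=uE$ for a polynomial $u$. The kernel therefore has dimension $\min(a-m,m'-b)$.
\end{proof}

\section{Fractions with a fixed denominator}

Let us fix a monic $f\in\F_q[t]$ of degree $n$. All congruences will be modulo $f$. Let $V$ be the $n$-dimensional affine space of residues modulo $f$, and put $\tau_j(g)=\tau_j(\{g/f\})$. For $1\le j\le n$ this is a non-zero form on $V$, since $\tau_j(t^{n-j})=\pm1$. Moreover $\tau_n(g)\ne0$ exactly when $g$ is a unit.

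Let $\Bbbk$ be an algebraic closure of the function field of $V$, and put $R=\Bbbk[t]$ and $F=\Bbbk(t)$. A point $g\in V(\Bbbk)$ is {\it generic} if its coefficients are algebraically independent over $\F_q$. Any two generic points are conjugate under an automorphism of $\Bbbk$. For a generic point all the indices $0,\dots,n$ are normal.

\begin{defn}
For $g\in V(\Bbbk)$, let $\Lambda_g$ be the $R$-module of linear forms $xX+yY$ with $x,y\in R$ and $y\equiv gx$. Let $\Sigma_g$ be the module spanned by the products of two elements of $\Lambda_g$. We write quadratic forms as $\Psi=\Psi^{(0)}X^2+\Psi^{(1)}XY+\Psi^{(2)}Y^2$, and for $0\le j\le n$ we put
$$\begin{aligned}
\|xX+yY\|_j&=\max\bigl(\deg x-j,\ \deg y-(n-j)\bigr),\\
\|\Psi\|_j&=\max\bigl(\deg\Psi^{(0)}-2j,\ \deg\Psi^{(1)}-n,\ \deg\Psi^{(2)}-2(n-j)\bigr).
\end{aligned}$$
\end{defn}

Note that $\Psi^{(2)}\equiv g^2\Psi^{(0)}$ on $\Sigma_g$, and that $\|\Psi\|_j\le\|\Psi\|_{j'}+2|j-j'|$. Also, $\tau_j(g)=0$ if and only if $\Lambda_g$ has a non-zero element with $\|\cdot\|_j<0$.

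\begin{lem}\label{symm}
Let $0\le j\le n$.
\begin{enumerate}
\item If $g$ is a unit, $\tau_j(g)=0$ if and only if $\tau_{n-j}(g^{-1})=0$.
\item If $\deg w\le2j-n$ and $1+wg$ is a unit, $\tau_j(g)=0$ if and only if $\tau_j(w*g)=0$, where $w*g=g/(1+wg)$.
\end{enumerate}
\end{lem}

\begin{proof}
Use the isometries $(x,y)\mapsto(y,x)$ from $\Lambda_g$ to $\Lambda_{g^{-1}}$ and $(x,y)\mapsto(x+wy,y)$ from $\Lambda_g$ to $\Lambda_{w*g}$.
\end{proof}

If $j$ is normal, the polynomials of \S2 give two elements
$$v_j=QX+fE\,Y,\qquad v'_j=Q'X+fE'\,Y$$
of $\Lambda_g$. Their determinant is $f$, so they are a basis. The matrix which expresses them in terms of $t^jX,t^{n-j}Y$ is the identity modulo $t^{-1}$. Hence $\|\Psi\|_j$ is the largest degree of a coordinate of $\Psi$ in the basis $v_j^2,v_jv_j',v_j'^2$ of $\Sigma_g$.

We grade the quadratic forms by giving $X^2,XY,Y^2$ the weights $0,1,2$. Let $\s$ be the $F$-span of the squares of linear forms. In odd characteristic $\s$ is the whole space, and we put $\BB_j=\{v_j^2,v_jv'_j,v_j'^2\}$. In characteristic $2$ it is spanned by $X^2,Y^2$, and we put $\BB_j=\{v_j^2,v_j'^2\}$. In both cases $\BB_j$ is a basis of $\Sigma_g\cap\s$.

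\begin{lem}\label{graded}
Let $g$ be generic and $n/20\le j\le19n/20$.
\begin{enumerate}
\item A non-zero element of $\Sigma_g$ of a single weight has $\|\cdot\|_j\ge n/10$.
\item Let $\lambda$ be a non-zero linear form on $\s$, proportional to $\Psi\mapsto\Psi^{(w)}$, with polynomial values on $\BB_j$. Then one of these values has degree at least $2j$, $n$ or $2(n-j)$, according as $w=0,1$ or $2$.
\item A graded subspace of $\s$ spanned by elements of $\Sigma_g$ with $\|\cdot\|_j<n/20$ is $0$ or $\s$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $g$ is a unit, $fX$ and $fY$ are primitive in $\Lambda_g$. By Gauss's lemma, $f^2X^2,f^2XY,f^2Y^2$ are primitive in $\Sigma_g$. Their norms are $2(n-j),n,2j$, whence (1).

The form $\Psi^{(w)}$ maps $\Sigma_g\cap\s$ onto $R$, except in characteristic $2$ for $w=1$, when it is zero. To see this, evaluate it on the products of $X+gY$ and $fY$. So $\lambda$ is a polynomial multiple of $\Psi^{(w)}$, and (2) follows on evaluating at $v_j^2$, $v_jv_j'$ or $v_j'^2$.

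In (3), a line is excluded by (1). If the subspace is a plane different from $\s$, the cross product of two generators gives a linear form as in (2) whose values have degree $<n/10$, which is impossible.
\end{proof}

The following theorem is the main algebraic step of the paper.

\begin{thm}\label{relations}
Let $g$ be generic, and let $k\ge1$ and $\rho_0\ge0$ be integers with $k(\rho_0+k)\le n/5000$. Let $T\subseteq\{0,\dots,n\}$ have at most $k$ elements. Suppose that $\Psi_j\in\Sigma_g$ ($j\in T$) and $B_0\in R$ satisfy
$$\|\Psi_j\|_j\le\rho_0,\qquad\deg B_0\le n/10,\qquad\sum_{j\in T}\Psi_j^{(2)}+B_0\equiv0.$$
Then there is an integer $m_1$ such that, as polynomials,
$$\sum_{j<m_1}\Psi_j^{(0)}=0,\qquad\sum_{j\ge m_1}\Psi_j^{(2)}+B_0=0.$$
\end{thm}

\begin{proof}
Put $T_0=T\cap[n/20,19n/20]$. By a {\it relation of size} $\rho$ we mean an element $(A,(\Phi_j)_{j\in T_0},B)$ of $R\oplus\Sigma_g^{T_0}\oplus R$ such that
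\begin{equation}\label{rel}
g^2A+\sum_{j\in T_0}\Phi_j^{(2)}+B\equiv0,
\end{equation}
with $\|\Phi_j\|_j\le\rho$ and $\deg A,\deg B\le n/10+\rho$. Our data give a relation of size $\rho_0$, with $\Phi_j=\Psi_j$ and
$$A=\sum_{j<n/20}\Psi_j^{(0)},\qquad B=B_0+\sum_{j>19n/20}\Psi_j^{(2)}.$$
Let $\RR_\rho(g)$ be the $F$-span of the relations of size $\rho$. Its dimension is at most $3k+2$, so there is a $\rho$ in $[\rho_0,\rho_0+10k]$ with $\RR_\rho(g)=\RR_{\rho+2}(g)$. Call this space $\RR$ and its dimension $d$. Put $D=n/100$; then $\rho\le D$ and $d\rho\le D$. We give $A$ the weight $0$ and $B$ the weight $2$.

\medskip\noindent
1) {\sl The space $\RR$ is graded.}

Let $(p_I)$ be coprime polynomial Pl\"ucker coordinates of $\RR$ in the monomial basis, and let $w(I)$ be the total weight of the index set $I$. Choose $\xi\ne\eta$ in $\overline\F_q$ which are roots neither of $f$ nor of any non-zero $p_I$. The point $g'=g(t-\xi)/(t-\eta)$ is generic. Let $\psi$ multiply the coordinates of weight $w$ by $(t-\eta)^{2-w}(t-\xi)^w$. It carries relations of size $\rho$ for $g$ to relations of size $\rho+2$ for $g'$. Since $g$ and $g'$ are conjugate, a comparison of dimensions gives $\psi\RR=\RR_\rho(g')$, and this space is conjugate to $\RR$.

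The largest degree of a coprime Pl\"ucker coordinate is therefore the same for $\RR$ and $\psi\RR$. Let $w_-$ and $w_+$ be the least and greatest values of $w(I)$ with $p_I\ne0$. The coprime coordinates of $\psi\RR$ are
$$p_I\,(t-\eta)^{w_+-w(I)}(t-\xi)^{w(I)-w_-}.$$
It follows that $w_+=w_-$. So $\RR$ is stable under the torus which defines the grading.

\medskip\noindent
2) {\sl An echelon basis.}

Choose a basis of $\RR$ made of relations of size $\rho$, and write it as the rows of a matrix. The columns are $A$, $B$ and the coordinates of each $\Phi_j$ in the basis $v_j^2,v_jv_j',v_j'^2$. We call the latter the middle columns. Their entries have degree at most $\rho$.

The projection of $\RR$ to the middle columns is injective. Otherwise, being graded, $\RR$ contains $(1,0,0)$ or $(0,0,1)$. By Cramer's rule, this vector times a non-zero maximal minor is an $R$-linear combination of the rows, so it satisfies \eqref{rel}. Then $f$ divides the minor, whose degree is at most $n/5+D<n$, a contradiction.

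Order the middle columns as follows: first, in characteristic $2$ only, all the columns $v_jv_j'$; then the sets $\BB_j$, one after another. Place $A$ and $B$ last. Let $\Delta$ be the minor on the pivot columns, and multiply the reduced row echelon form by $\Delta$. We call the resulting rows the echelon rows. They are $R$-linear combinations of the original rows, so they satisfy \eqref{rel}. Their entries are, up to sign, zero or maximal minors. Thus they have degree at most $D$ in the middle columns, and at most $n/10+D$ in the columns $A,B$.

Let $\RR^0\subseteq\RR$ be the graded subspace on which every $\Phi_j$ lies in $\s$. It is spanned by the echelon rows whose pivots lie in the sets $\BB_j$. Consider the elements of $\RR^0$ whose components $\Phi_{j'}$ vanish for $j'<j$. Their components $\Phi_j$ form a graded subspace of $\s$, spanned by elements of norm at most $D$. By Lemma \ref{graded}(3) it is $0$ or $\s$. Hence the pivots of $\RR^0$ fill the sets $\BB_p$, for $p$ in a subset $\Pi\subseteq T_0$, and $\RR^0\to\s^\Pi$ is an isomorphism of graded spaces. The echelon row with pivot $e\in\BB_p$ therefore has the form
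$$\bigl(A_p(e),\ (\phi_{jp}(e))_{j\in T_0},\ B_p(e)\bigr),$$
where $A_p,B_p\colon\s\to F$ and $\phi_{jp}\colon\s\to\s$ are linear and preserve weights.

\medskip\noindent
3) {\sl Each $\phi_{jp}$ is multiplication by a polynomial $\gamma_{jp}$ of degree at most $2D$, and $\gamma_{jp}=0$ unless $2|j-p|\le D$.}

The map $\phi=\phi_{jp}$ preserves $\Sigma_g\cap\s$, and $\|\phi\Psi\|_j\le\|\Psi\|_p+D$. If $\phi\ne0$, it is invertible, by Lemma \ref{graded}(3) applied to its image. Its eigenvalues $\gamma,\gamma'$ on the primitive elements $f^2X^2,f^2Y^2$ are then non-zero polynomials, and
$$\deg\gamma\le D+2(j-p),\qquad\deg\gamma'\le D+2(p-j).$$
So $2|j-p|\le D$ and $\deg\gamma\le2D$. The image of $\phi-\gamma$ is a proper graded subspace of $\s$, spanned by elements of $\Sigma_g$ with $\|\cdot\|_p\le2D$. It is zero by the same lemma.

Let $K\subseteq F^{T_0}$ be the space with basis $\gamma_p=(\gamma_{jp})_j$, $p\in\Pi$. The middle projection of $\RR^0$ is $\s\otimes K$. We claim that every relation of size $\rho$ satisfies
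\begin{equation}\label{span}
\Delta\Phi_j=\sum_{p\in\Pi}\gamma_{jp}\Phi_p\qquad(j\in T_0).
\end{equation}
This holds on $\RR^0$, which contains the parts of $\RR$ of weights $0$ and $2$. So the difference of the two sides has weight $1$. It belongs to $\Sigma_g$ and has $\|\cdot\|_j\le4D<n/10$. By Lemma \ref{graded}(1) it vanishes.

\medskip\noindent
4) {\sl If $p\in\Pi$ and $n/10\le p\le9n/10$, then $\sum_j\gamma_{jp}=0$.}

The forms $A_p$ and $B_p$ are proportional to $\Psi^{(0)}$ and $\Psi^{(2)}$. Their values on $\BB_p$ have degree at most $n/10+D<n/5$, so they vanish by Lemma \ref{graded}(2). Now \eqref{rel} gives $(\sum_j\gamma_{jp})e^{(2)}\equiv0$ for all $e\in\BB_p$. The polynomials $e^{(2)}$ are coprime, so $f$ divides $\sum_j\gamma_{jp}$. This sum has degree at most $2D$ and is therefore zero.

\medskip\noindent
5) {\sl For all but at most $D/2$ integers $m\in[1,n]$, the space $K$ is the direct sum of a subspace supported on $j<m$ and one supported on $j\ge m$.}

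In the bases $\BB_j$, the space $\s\otimes K$ has polynomial Pl\"ucker coordinates of degree at most $D$. They are the maximal minors of our matrix formed from columns in the $\BB_j$ together with the pivot columns outside them. The primitive Pl\"ucker vector thus has coordinates of degree at most $D$. The same bound holds for its coordinates in the bases of $\s$ taken from $t^{2j}X^2,t^nXY,t^{2(n-j)}Y^2$, since the change of basis is invertible over $\Bbbk[[t^{-1}]]$.

Let $\kappa=\dim K$ and $\nu=\dim\s$. The primitive vector is the exterior product of a basis of $(\Sigma_g\cap\s)\otimes(K\cap R^{T_0})$. The determinant of $\BB_j$ in the monomials is $f^\nu$. So, up to sign, this vector is $f^{\nu\kappa}$ times the exterior product of $\nu$ copies of the primitive Pl\"ucker vector of $K$, one for each monomial.

Let $I,J\subseteq T_0$ index non-zero Pl\"ucker coordinates of $K$. Consider the coordinate which uses $J$ for $Y^2$ and $I$ for the other monomials. In the scaled bases its degree is at least
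$$\nu\kappa n-2\sum_{j\in I}j-(\nu-2)\kappa n-2\sum_{j\in J}(n-j)=2\Bigl(\sum_{j\in J}j-\sum_{j\in I}j\Bigr).$$
Choose $I$ greedily from the left and $J$ greedily from the right. Let $\rk_{<m}$ and $\rk_{\ge m}$ be the dimensions of the projections of $K$ to the coordinates $j<m$ and $j\ge m$. Then $I$ has $\kappa-\rk_{<m}$ elements $\ge m$, and $J$ has $\rk_{\ge m}$ of them. Hence
$$\sum_{m=1}^n(\rk_{<m}+\rk_{\ge m}-\kappa)=\sum_{j\in J}j-\sum_{j\in I}j\le D/2.$$
Each term is a non-negative integer, and it vanishes exactly when $K$ splits at $m$.

\medskip\noindent
6) {\sl Conclusion.}

Choose $m_1\in[n/10,n/5]$ and $m_2\in[4n/5,9n/10]$ at which $K$ splits. An element of $K$ is determined by its coordinates in $\Pi$. So each $\gamma_p$ is supported on that one of the three resulting intervals which contains $p$. By \eqref{span} and step 4,
$$\sum_{m_1\le j<m_2}\Psi_j=0.$$
What remains of the hypothesis is $g^2A_1+B_1\equiv0$, where
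$$A_1=\sum_{j<m_1}\Psi_j^{(0)},\qquad B_1=B_0+\sum_{j\ge m_2}\Psi_j^{(2)}$$
have degree at most $b=\lfloor2n/5\rfloor+\rho_0$. On pairs of polynomials of degree at most $b$, the map $(A,B)\mapsto g^2A+B\bmod f$ is injective for $g=t^{\lfloor b/2\rfloor+1}$, because $2b+2<n$. It is then injective for generic $g$. Thus $A_1=B_1=0$.
\end{proof}

\section{A Lefschetz theorem for Hankel hypersurfaces}

Cohomology will be geometric $\ell$-adic cohomology with $\ell\nmid q$, and $b_i$ will denote the Betti numbers. Let $\jmath\colon Y\to M$ be an open immersion, $L\subseteq M$ a closed subvariety, and $\jmath_L\colon Y\cap L\to L$ the inclusion. We say that $L$ is {\it transversal} to $Y$ at a point of $L$ if the base change morphism $(R\jmath_*\Ql)|_L\to R\jmath_{L*}\Ql$ is an isomorphism there.

\begin{lem}\label{weak}
Let $Y\subseteq\PP^N$ be open, and let $L'\subseteq L$ be linear subspaces with $\dim L'=c$. If $L$ is transversal to $Y$ at every point of $L'$, then $H^i(Y)\to H^i(Y\cap L)$ is bijective for $i<c$ and injective for $i=c$.
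\end{lem}

\begin{proof}
Put $\mathcal F=R\jmath_*\Ql$; then $\mathcal F[N]$ lies in ${}^pD^{\ge0}$. By Artin's vanishing theorem ([{\bf BBD}], 4.1), $H^i_c(O,\mathcal F)=0$ for $i<N$ and every affine open set $O$. The complement of $L'$ is covered by $N-c$ affine open sets. The Mayer--Vietoris sequence gives $H_c^i(\PP^N\setminus L',\mathcal F)=0$ for $i\le c$. Hence $H^i(Y)\to H^i(L',\mathcal F)$ is bijective for $i<c$ and injective for $i=c$. The same holds for $Y\cap L\subseteq L$, and by hypothesis the two targets coincide.
\end{proof}

Let $k\ge1$ and $n\ge10^5k^2$, and let $S\subseteq\{1,\dots,n-1\}$ have at most $k$ elements. Put
$$c=\Bigl\lfloor\frac n{40000k}\Bigr\rfloor,\qquad\text{so that}\quad c\ge k+1,\quad c\ge\frac n{80000k}.$$
Choose $r\in\{0,c,\dots,kc\}$ such that $S$ does not meet the open interval $(n-r-c,n-r)$. Let $S_1$ be the set of elements of $S$ smaller than $n-r$, and let $S_2=S\setminus S_1$.

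Let $W$ be the affine space with coordinates $s_0,\dots,s_{2n-2}$. The expansion of $\{g/f\}$ defines a linear map $s\colon V\to W$.

\begin{defn}
Let $U_1\subseteq W$ be the open set where $\tau_j\ne0$ for $j\in S_1$. Let $U_2\subseteq V$ be the open set where $\tau_j\ne0$ for $j\in S_2\cup\{n\}$. We denote by $Y\subseteq\PP(V\oplus W)$ the image of $U_2\times U_1$, by $L$ the projectivized graph of $s$, and by $U$ the intersection $Y\cap L$.
\end{defn}

Thus $U$ parametrizes, up to scalars, the units $g$ with $\tau_j(g)\ne0$ for all $j\in S$.

\begin{thm}\label{lefschetz}
The restriction $H^i(Y)\to H^i(U)$ is bijective for $i<c$.
\end{thm}

\begin{proof}
We may extend scalars to $\Bbbk$. Let $g_0$ be generic. The points $g=hg_0$, with $0\ne h\in R$ and $\deg h\le c$, define a linear subspace $L'\subseteq L$ of dimension $c$. By Lemma \ref{weak} and smooth base change, it suffices to show that the graph of $s$ is transversal to $U_2\times U_1$ at $(g,s(g))$ for each such $g$. Let us fix $h$. We shall use the map
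$$\iota\colon\Lambda_g\to\Lambda_{g_0},\qquad xX+yY\mapsto hxX+yY,$$
and its extension to quadratic forms.

\medskip\noindent
1) {\sl Local equations of $U_1$.}

Let $j\in S_1$ with $\tau_j(g)=0$, and let $m<j<m'$ be the neighbouring normal indices of $g$. The coordinates of $\iota v_m$ have degrees at most $m+c$ and $n-m'$. If $m'>m+c+1$, then $\|\iota v_m\|_{m+c+1}<0$. This is impossible, since $m+c+1\le j+c\le n$ and $g_0$ is generic. Therefore
$$m'-m\le c+1,\qquad m'\le j+c\le n-r.$$

Let $T$ be the set of indices $m$ obtained in this way; it has at most $k$ elements. In a neighbourhood $W^\circ$ of $s(g)$, define $\pi\colon W^\circ\to\mathbb A^e$ by listing, for each $m\in T$, the first $2(m'-m)-1$ coefficients of the tail at $m$. By Lemma \ref{tail}(1), after shrinking $W^\circ$ we have $U_1\cap W^\circ=\pi^{-1}(U_1')$ for an open set $U_1'\subseteq\mathbb A^e$.

\medskip\noindent
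2) {\sl Let $\Gamma$ be the space of polynomials of degree $<n-2r$. The map $w\mapsto\pi(s(w*g))$ is a submersion at $0\in\Gamma$.}

The derivative of $\{(w*g)/f\}$ in the direction $w$ is $\dot\alpha=-\{wg^2/f\}$. Denote by $\beta_m$ the tail at $m$. A covector on $\mathbb A^e$ has the form $\sum_{m\in T}\res(u_m\dot\beta_m)$, with polynomials $u_m$ of degree at most $2(m'-m)-2$. We have $[u_m\beta_m^2]=0$. By Lemma \ref{tail}(2), the value of the covector is $\res(\dot\alpha\sum_m\Phi_m^{(0)})$, where
$$\Phi_m=u_mv_m^2-2[u_m\beta_m]\,v_mv_m'\in\Sigma_g,\qquad\|\Phi_m\|_m\le2c.$$
Dropping the index $m$, we have
$$\Phi^{(0)}=uQ^2-2[u\beta]QQ',\qquad\Phi^{(2)}=f^2E'^2\beta\,(\{u\beta\}-[u\beta]).$$
So if $u_m\ne0$,
\begin{equation}\label{degrees}
\begin{aligned}
\deg\Phi_m^{(0)}&=2m+\deg u_m\ \in[2m,2m'),\\
\deg\Phi_m^{(2)}&=2(n-m')+\deg u_m\ \in[2(n-m'),2(n-m)).
\end{aligned}
\end{equation}
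In each line the intervals for different $m$ are disjoint. Those of the second line lie in $[2r,\infty)$.

Suppose that the covector vanishes for all $w\in\Gamma$. Then the remainder of $g^2\sum_m\Phi_m^{(0)}$ modulo $f$ has degree $<2r$. In other words,
$$\sum_m\Phi_m^{(2)}+B_0\equiv0,\qquad\deg B_0<2r\le n/10.$$
The forms $\Psi_m=\iota\Phi_m\in\Sigma_{g_0}$ satisfy $\|\Psi_m\|_m\le4c$, $\Psi_m^{(0)}=h^2\Phi_m^{(0)}$ and $\Psi_m^{(2)}=\Phi_m^{(2)}$. Since $k(4c+k)\le n/5000$, Theorem \ref{relations} gives
$$\sum_{m<m_1}\Phi_m^{(0)}=0,\qquad\sum_{m\ge m_1}\Phi_m^{(2)}+B_0=0.$$
By \eqref{degrees}, the non-zero terms of each equation have distinct degrees. Hence every $u_m$ is zero.

\medskip\noindent
3) {\sl Transversality.}

Let $M$ be the open set of triples $(w,g',s')\in\Gamma\times V\times W^\circ$ with $1+wg'$ a unit. Consider the morphisms
$$a(w,g',s')=(w*g',s'),\qquad b(w,g',s')=(g',\pi(s')).$$
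The first is smooth. By Lemma \ref{symm}(2), $a^{-1}(U_2\times U_1)=b^{-1}(U_2\times U_1')$; call this open set $\widetilde Y$. Let $\widetilde L$ be the inverse image under $a$ of the graph of $s$. It is defined by $s'=s(w*g')$. By step 2, both $b$ and its restriction to $\widetilde L$ are smooth at $(0,g,s(g))$.

Near this point, smooth base change shows that the direct images of $\Ql$ from $\widetilde Y$ to $M$ and from $\widetilde Y\cap\widetilde L$ to $\widetilde L$ are both pulled back from the direct image for $U_2\times U_1'\subseteq V\times\mathbb A^e$. Base change morphisms are compatible with composition, so $\widetilde L$ is transversal to $\widetilde Y$ there. Smooth base change along $a$ gives the required statement at $(g,s(g))$.
\end{proof}

\section{Betti numbers}

Bounds which depend only on the degree of a hypersurface are too large for our purposes, and we need one adapted to Hankel determinants. We first recall a case of the specialization principle of [{\bf WZ}].

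\begin{lem}\label{special}
Let $\mathcal O$ be the ring of Witt vectors of an algebraically closed field containing $\F_q$. Let $\mathcal X$ be smooth and affine over $\mathcal O$, of relative dimension $i$. Its special fibre $\mathcal X_0$ and geometric generic fibre $\mathcal X_{\bar\eta}$ satisfy $b_i(\mathcal X_0)\le b_i(\mathcal X_{\bar\eta})$.
\end{lem}

\begin{proof}
By Gabber's affine Lefschetz theorem ([{\bf ILO}], Exp.~XV), the cohomology of the scheme $\mathcal X$ vanishes in degrees $>i+1$. The Gysin sequence then gives a surjection $H^{i+1}(\mathcal X_\eta)\to H^i(\mathcal X_0)(-1)$, where $\mathcal X_\eta$ is taken over the fraction field of $\mathcal O$. Since $H^{i+1}(\mathcal X_{\bar\eta})=0$, the Hochschild--Serre sequence identifies the source with the inertia coinvariants of $H^i(\mathcal X_{\bar\eta})(-1)$.
\end{proof}

\begin{prop}\label{betti}
Let $G\ne0$ be a product of at most $k$ Hankel determinants of order at most $n$, whose entries are linear forms on $\PP^N_{\F_q}$. For $1\le i\le2kn$, the complement $O$ of $G=0$ satisfies
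$$b_i(O)\le6^k\,(28kn/i)^i.$$
\end{prop}

\begin{proof}
Since $O$ is affine, we may assume $i\le N$. The geometric generic linear subspace of dimension $i$ is everywhere transversal to $O$, by smooth base change on the incidence variety. Lemma \ref{weak} thus reduces us to $N=i$, over an algebraically closed field. Lift the coefficients of the linear forms to Witt vectors which are algebraically independent over $\mathbb Q$, keeping the matrices Hankel. This is possible because residue classes are uncountable. By Lemma \ref{special}, we may assume that $O\subseteq\PP^i_{\mathbb C}$ is defined by general linear forms.

Let $H$ be a general hyperplane. By the Lefschetz theorem, the pair $(O,O\cap H)$ has cohomology only in degree $i$, and that group maps onto $H^i(O)$. Therefore $b_i(O)\le|\chi(O\setminus H)|$.

By Lemma \ref{kernels}, the characteristic function of $O$ is the product, over the factors of $G$, of the functions
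$$1-\chi(\PP\ker H_{j,j})+\chi(\PP\ker H_{j-1,j+1}),$$
where $j$ is the order of the factor. After expanding, each term is, up to sign, the fibrewise Euler characteristic of a variety $Z\subseteq\PP^i\times\prod\PP^{a-1}$ defined by equations $H_{a,b}\,x=0$. Each such system consists of $b$ bilinear equations. For $x\ne0$ the map $(s_\mu)\mapsto H_{a,b}\,x$ is surjective. Bertini's theorem then shows that $Z$ and its part over $H$ are smooth of the expected dimension, or empty.

Let $\theta$ and $z$ be the hyperplane classes of $\PP^i$ and $\PP^{a-1}$. The total Chern class of $Z$ is $(1+\theta)^{i+1}\prod(1+z)^a(1+\theta+z)^{-b}$, and its fundamental class is $\prod(\theta+z)^b$. Removing the part over $H$ divides the integrand by $1+\theta$. So $\chi(O\setminus H)$ is the coefficient of $\theta^i$ in
$$(1+\theta)^i\prod\bigl(1-\sigma_{j,j}(\theta)+\sigma_{j-1,j+1}(\theta)\bigr),$$
where
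$$\begin{aligned}
\sigma_{a,b}(\theta)&=\operatorname*{Res}_{z=0}\Bigl(\frac{1+z}z\Bigr)^a\Bigl(\frac{\theta+z}{1+\theta+z}\Bigr)^b\\
&=\operatorname*{Res}_{z=0}\Bigl(1+\frac\theta{z(1+\theta+z)}\Bigr)^a\Bigl(\frac{\theta+z}{1+\theta+z}\Bigr)^{b-a}.
\end{aligned}$$
Take $|\theta|=\lambda\le1/4$ and integrate over $|z|=1/2$. This gives $|\sigma_{j,j}|\le\frac12e^{8n\lambda}$ and $|\sigma_{j-1,j+1}|\le\frac92e^{8n\lambda}$. By Cauchy's inequality,
$$|\chi(O\setminus H)|\le(5/4)^i\lambda^{-i}\,6^ke^{8kn\lambda}.$$
It remains to choose $\lambda=i/(8kn)$ and to note that $10e<28$.
\end{proof}

\section{Continued fractions with linear partial quotients}

Let $\varphi(f)$ be the number of units of $\F_q[t]/(f)$. For $S\subseteq\{1,\dots,n-1\}$, let $N_S(f)$ be the number of those units $g$ with $\tau_j(g)\ne0$ for all $j\in S$.

\begin{thm}\label{indep}
There are absolute constants $C,\delta>0$ with the following property. If $k\ge1$, $q\ge Ck^4$ and $n\ge Ck^2$, then for every monic $f$ of degree $n$ and every $S$ with at most $k$ elements,
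$$\left|\frac{N_S(f)}{q^n}-\frac{\varphi(f)}{q^n}\Bigl(1-\frac1q\Bigr)^{|S|}\right|\le\Bigl(\frac{Ck^4}q\Bigr)^{\delta n/k}.$$
\end{thm}

\begin{proof}
Put $C_1=3\cdot10^7$, $C=25C_1^2$ and $\vartheta=C_1k^2/\sqrt q\le1/5$. We use the notations of \S4. Both $Y$ and $U$ are complements of products of at most $k+1$ Hankel determinants, and have dimension less than $3n$. Proposition \ref{betti} and the lower bounds for $c$ give
$$b_i(Y),\ b_i(U)\le(C_1k^2)^i\qquad(i\ge c).$$

For a smooth variety $Z$ of pure dimension over $\F_q$, the trace formula and Poincar\'e duality express $q^{-\dim Z}|Z(\F_q)|$ as the alternating sum of the traces of arithmetic Frobenius on the $H^i(Z)$. By Deligne's theorem ([{\bf D}], 3.3), its eigenvalues on $H^i$ have modulus at most $q^{-i/2}$. For $Y$ and $U$, the terms with $i<c$ agree by Theorem \ref{lefschetz}. On the other hand $\dim U=n-1$, $\dim Y=3n-2$, and by Corollary \ref{free},
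$$|U(\F_q)|=\frac{N_S(f)}{q-1},\qquad|Y(\F_q)|=\frac{N_{S_2}(f)}{q-1}\,q^{2n-1}\Bigl(1-\frac1q\Bigr)^{|S_1|}.$$
We obtain
\begin{equation}\label{first}
q^{-n}\bigl|N_S(f)-N_{S_2}(f)(1-1/q)^{|S_1|}\bigr|\le2\sum_{i\ge c}\vartheta^i\le4\vartheta^c.
\end{equation}

By Lemma \ref{symm}(1), $N_{S_2}(f)$ counts the units $u$ with $\tau_{n-j}(u)\ne0$ for $j\in S_2$. These conditions involve only the first $2r$ coefficients of $\{u/f\}$. Let us remove the condition of being a unit by M\"obius inversion over the monic squarefree divisors $d$ of $f$, of which there are at most $2^n$. If $\deg d\le n-2r$, the first $2r$ coefficients are uniformly distributed over the multiples $u$ of $d$, and Corollary \ref{free} applies. Any other $d$ has fewer than $q^{2r}$ multiples. Hence
\begin{equation}\label{second}
q^{-n}\bigl|N_{S_2}(f)-\varphi(f)(1-1/q)^{|S_2|}\bigr|\le2^nq^{2r-n}\le(2/\sqrt q)^n\le\vartheta^c.
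\end{equation}
By \eqref{first} and \eqref{second}, the total error is at most $(5\vartheta)^c=(Ck^4/q)^{c/2}$. We may take $\delta=1/160000$.
\end{proof}

\begin{defn}
The orthogonal multiplicity $m(f)$ is the number of polynomials $g$ of degree $<n$, prime to $f$, such that all the partial quotients of $g/f$ have degree one.
\end{defn}

\begin{thm}\label{main}
There is an absolute constant $c_0>0$ such that $m(f)>0$ for every finite field $\F_q$ and every $f\in\F_q[t]$ of degree $n$ with $1\le n\le c_0q^{5/4}$. If moreover $n\ge q/2$, then
$$m(f)=\varphi(f)\Bigl(1-\frac1q\Bigr)^{n-1}(1+\varepsilon),\qquad|\varepsilon|\le\exp(-c_0q^{1/4}).$$
\end{thm}

\begin{proof}
For $n<q/2$, the positivity of $m(f)$ is Friesen's theorem [{\bf F}]. So let $n\ge q/2$, and take $f$ monic. By decreasing $c_0$ we may assume that $q$ exceeds any given constant. Put $k=\lfloor(q/(3C))^{1/4}\rfloor$. For small $c_0$ we then have $n\ge Ck^2$ and $n/q\le c_0q^{1/4}\le k/30$. In particular
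$$\varphi(f)/q^n\ge(1-1/q)^n\ge e^{-k/15}.$$

Choose a unit $g$ uniformly at random. By Theorem \ref{indep} and inclusion--exclusion, for $|S|\le k$ the probability that $\tau_j(g)=0$ for all $j\in S$ differs from $q^{-|S|}$ by at most $2^ke^{k/15-\delta n/k}$. There are at most $n^k$ such sets. Let us apply Bonferroni's inequalities, truncated at order $k$, both to the events $\tau_j(g)=0$ and to $n-1$ independent events of probability $1/q$. We find
$$\left|\frac{m(f)}{\varphi(f)}-\Bigl(1-\frac1q\Bigr)^{n-1}\right|\le2\binom{n-1}kq^{-k}+(2n)^ke^{k/15-\delta n/k}.$$
The first term is at most $2(e/30)^k\le2e^{-2k}$. The second is at most $e^{-2k}$ for large $q$, because $n/k\gg q^{3/4}$ while $k\log(2n)\ll q^{1/4}\log q$. Dividing by $(1-1/q)^{n-1}\ge e^{-k/15}$ gives $|\varepsilon|\le e^{-k}$. This proves the formula, and with it the positivity of $m(f)$.
\end{proof}

\begin{cor}
Every monic $f\in\F_q[t]$ with $1\le\deg f\le c_0q^{5/4}$ is the characteristic polynomial of a tridiagonal matrix over $\F_q$ whose entries next to the diagonal are all non-zero.
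\end{cor}

\begin{proof}
Take $g$ counted by $m(f)$. The monic denominators of the convergents of $g/f$ satisfy $Q_{j+1}=(t-a_j)Q_j-b_jQ_{j-1}$, with $b_j\ne0$ and $Q_n=f$. The required matrix has diagonal $(a_j)$, superdiagonal $(1,\dots,1)$ and subdiagonal $(b_1,\dots,b_{n-1})$.
\end{proof}

\begin{rem}
The sieve needs correlations of order $k\asymp n/q$. Theorem \ref{lefschetz} determines the cohomology in degrees up to a multiple of $n/k$. From there on, Proposition \ref{betti} allows a factor of order $k^2$ in each degree, against the factor $q^{-1/2}$ given by the weights. This imposes $k\ll q^{1/4}$, that is, $n\ll q^{5/4}$. Even a stable range proportional to $n$ would only lead, with the same bound for the Betti numbers, to $n\ll q^{3/2}$. The conjecture in all degrees therefore requires a further idea.
\end{rem}

\end{document}
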